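\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\claim}[2]{\medskip\noindent\emph{Claim (#1) #2}\par\smallskip\noindent\emph{Proof}:\ }

\begin{document}

\title{Poisson and Martin boundaries of Ornstein-Uhlenbeck processes with L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
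We determine all bounded exit laws (space-time harmonic functions) of the process $dX=AX\,dt+dL$. In $\R^d$ this is done, modulo null sets, for every matrix $A$ and every L\'evy process $L$. In Hilbert spaces it is done under a condition weaker than the strong Feller property. Under that condition the Liouville property fails if and only if the noise has a logarithmic moment along some unstable eigenvector of $A^*$. We also characterize the coupling property with no assumption beyond the existence of the process. For symmetric noise in $\R^d$ with transition densities we then identify the extremal nonnegative exit laws as conditioned Esscher transforms. A tail condition is needed only if $A$ has unstable eigenvalues. This gives the one-sided Liouville theorem without moment or growth assumptions and, by duality, the entrance laws of infinite mass. Examples show that the one-sided theorem fails if either the symmetry or the densities are dropped.
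\end{abstract}

\section{Introduction}

Let $\pi=(\pi_t)_{t\ge0}$ be a semigroup of Markov kernels on a real separable Hilbert space $H$. The boundary theory of E.~B.~Dynkin \cite{Dy78} deals with two kinds of objects attached to $\pi$. An \emph{entrance law} is a family of measures with $\nu_s\pi_{t-s}=\nu_t$ for $s\le t$. An \emph{exit law} is a family $h=(h_t)_{t\ge0}$ of Borel functions with
\[
\pi_{t-s}h_t=h_s,\qquad 0\le s\le t .
\]
Exit laws which do not depend on $t$ are called \emph{harmonic functions}. To find the bounded exit laws is to find the space-time Poisson boundary, and to find the extremal nonnegative ones is to find the minimal space-time Martin boundary. One says that $\pi$ has the \emph{Liouville property} if all bounded harmonic functions are constant, and the \emph{coupling property} if $\|\pi_t(x,\cdot)-\pi_t(y,\cdot)\|_\var\to0$ as $t\to\infty$ for all $x,y$.

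Our subject is the Ornstein-Uhlenbeck process
\begin{equation}\label{sde}
dX_t=AX_t\,dt+dL_t ,
\end{equation}
where $A$ generates a strongly continuous semigroup $(U_t)$ and $L$ is a possibly cylindrical L\'evy process with exponent $\lambda$. Its transition semigroup is a generalized Mehler semigroup \cite{BRS,FR}. Extending work of Dynkin on Wiener noise \cite{Dy89}, Rezvani Majid and R\"ockner \cite{RR} found the extremal probability entrance laws with weak first moments, for symmetric noise and time dependent coefficients. These laws are the translates of a single one by the trajectories of the linear flow. Here we treat the other half of the boundary problem, the exit laws. In finite dimensions this amounts to treating entrance laws of infinite mass.

Priola and Zabczyk \cite{PZ04} proved that, for Wiener noise in $\R^d$ satisfying the Kalman condition, the Liouville property holds exactly when no eigenvalue of $A$ has positive real part. In \cite{PZ04,PZ06} they extended this to certain noises with jumps and to Hilbert spaces. Sufficient conditions for coupling by jumps were given by F.-Y.~Wang \cite{Wa} and by Schilling and J.~Wang \cite{SW}. The main theorem of \cite{SW} assumes that $e^{tA}$ is bounded and that the L\'evy measure overlaps with its small translates. For $A=0$ the answer is known for every noise, by the theorems of Choquet and Deny \cite{CD,De}; see also \cite{ATEJ,BSS}. In finite dimensions (\ref{sde}) can be viewed as a random walk on the solvable group $\R^d\rtimes_A\R$, and Jaworski \cite{Ja} showed that the Poisson boundary of a spread out walk on a connected solvable Lie group is a homogeneous space. Work on nonnegative harmonic functions has relied on a Gaussian part of the noise; see \cite{COR} for the Martin boundary in the plane, \cite{PZ06} for convexity, and \cite{KLP,Pr,KLT} for the one-sided Liouville problem raised by \cite{PZ04}. The route through the Harnack inequality taken in \cite{KLP} is not available for jump noise, since that inequality fails already for the fractional Kolmogorov equation \cite{KW}.

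Our first main result is that the Poisson boundary is governed by a single explicit object. In $\R^d$ it is the group
\begin{equation}\label{Gamma}
\Gamma=\Big\{a\in\R^d\ \Big|\ \int_0^\infty\re\lambda(e^{-tA^*}a)\,dt<\infty\Big\}.
\end{equation}
For every $A$ and every $L$, this group is closed and the boundary is its dual group (Theorem \ref{finite}). No moments, symmetry or densities are assumed. In Hilbert spaces the corresponding statement holds under a local Dobrushin condition, and $\Gamma$ is then a finite dimensional space (Theorem \ref{hilbert}). As a consequence, \emph{the Liouville property fails if and only if $A^*$ has an eigenvector, with eigenvalue of positive real part, along which the noise has a logarithmic moment.} The Dobrushin condition is necessary for coupling, so we obtain a characterization of the coupling property for all the semigroups considered (Corollary \ref{coupling}).

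Our second main result (Theorem \ref{martin}) gives the minimal Martin boundary for symmetric noise in $\R^d$ with transition densities. Each extremal exit law is obtained by tilting the noise exponentially and then prescribing the limit of all those linear functionals which still converge. The theorem covers all such noises if $A$ has no eigenvalue with positive real part. For arbitrary $A$ it covers noise with bounded jumps and a class of heavy tailed noises which contains the stable ones. We do not settle the case of unstable $A$ with intermediate tails, nor the nonnegative problem in infinite dimensions. Unlike \cite{RR}, we take the coefficients independent of time. For general time dependent random walks the boundary need not be a quotient of the state space \cite{CW}.

Two ideas drive the proofs. First, testing an exit law against linear and quadratic functionals of the noise gives a reverse Poincar\'e inequality and a convexity inequality. Second, moving the time of a jump moves its effect along an analytic curve, which provides smoothing even when the L\'evy measure is singular. We combine them with the classical device of Choquet and Deny, the comparison of an extremal with its translates.

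Section 2 contains the hypotheses and some tools. Sections 3 and 4 treat bounded and nonnegative exit laws, respectively. In Section 5 we deduce the one-sided Liouville theorem and the form of the entrance laws of infinite mass. Section 6 contains examples and counterexamples.

\section{Definitions, hypotheses and preliminaries}

The following two hypotheses are always in force.
\begin{description}
\item[(H1)] $(U_t)_{t\ge0}$ is a strongly continuous semigroup on $H$ with generator $A$.
\item[(H2)] $\lambda:H\to\mathbb C$ is continuous and negative definite, $\lambda(0)=0$, and for every $t\geq 0$ there is a probability measure $\mu_t$ on $H$ with $\widehat{\mu_t}(a)=\exp\big(-\int_0^t\lambda(U_r^*a)\,dr\big)$.
\end{description}
Then $\mu_{s+t}=(\mu_s\circ U_t^{-1})*\mu_t$, and $\pi_t(x,\cdot):=\delta_{U_tx}*\mu_t$ defines the generalized Mehler semigroup. Every family $(a_t)_{t\ge0}$ in $H$ with $U^*_{t-s}a_t=a_s$ for $s\le t$ gives an exit law
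\begin{equation}\label{char}
h_t(x)=\exp\Big(i\la a_t,x\ra+\int_0^t\lambda(a_r)\,dr\Big).
\end{equation}
It is bounded if and only if $\int_0^\infty\re\lambda(a_t)\,dt<\infty$. We let $\Gamma$ be the set of initial values $a_0$ of all families with this property. For $H=\R^d$ this agrees with (\ref{Gamma}).

We write $|\cdot|$ for the norm of $H$, $B(y,r)$ for open balls, and $c,C$ for positive constants which may vary. Mutually singular probability measures have variation distance $2$. A L\'evy measure \emph{has a logarithmic moment} if it integrates $\log^+|z|$.

In the rest of this section $H=\R^d$. Let $L$ be a L\'evy process with $\E e^{i\la a,L_t\ra}=e^{-t\lambda(a)}$, Gaussian covariance $R$ and L\'evy measure $M$. Put
\[
S_{s,t}:=\int_s^te^{-rA}\,dL_r ,
\]
so that $X_t^x=e^{tA}(x+S_{0,t})$ solves (\ref{sde}). The variable $S_{s,t}$ is infinitely divisible. Its Gaussian covariance is $R_{s,t}=\int_s^te^{-rA}Re^{-rA^*}dr$, and its L\'evy measure $M_{s,t}$ is the image of $1_{(s,t)}(r)\,dr\,M(dz)$ under $(r,z)\mapsto e^{-rA}z$. We define $M_{s,\infty}$ in the same way. A family $h$ is an exit law if and only if $u_t(y):=h_t(e^{tA}y)$ solves
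\begin{equation}\label{eq}
u_s(y)=\E\,u_t(y+S_{s,t}),\qquad 0\le s\le t .
\end{equation}
This equation is invariant under translations in $y$.

For $P\subset\R^d$ let $P^\circ:=\{a\mid e^{i\la a,g\ra}=1\text{ for all }g\in P\}$. If $P$ is a closed subgroup, then $P^{\circ\circ}=P$, the identity component $W$ of $P$ is a linear space, $P\cap W^\perp$ is discrete, and $P=W\oplus(P\cap W^\perp)$.

We recall the formulae of Cameron-Martin and Mecke (for the latter see \cite[Chapter 4]{LP}). Let $S$ be infinitely divisible, with centered Gaussian part $S^c$ of covariance $\Sigma$ and Poisson jump measure $\cN$ of intensity $N$. Let $\Psi$ be bounded or nonnegative, and suppose that $\varphi(y):=\E\Psi(y+S)$ is locally bounded. For bounded $g$ with compact support in $\R^d\setminus\{0\}$,
\begin{align}
\E\big[\Psi(y+S)e^{\la a,S^c\ra}\big]&=e^{\la\Sigma a,a\ra/2}\varphi(y+\Sigma a),\label{CM}\\
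\E\big[\Psi(y+S)\cN(g)\big]&=\int g(w)\varphi(y+w)N(dw),\label{M1}\\
\E\big[\Psi(y+S)\big(\cN(g)^2-\cN(g^2)\big)\big]&=\iint g(w)g(w')\varphi(y+w+w')N(dw)N(dw').\label{M2}
\end{align}
Write $D_w\varphi:=\varphi(\cdot+w)-\varphi$. For $\Psi\in C_b^1$ and $I:=\la a,S^c\ra+\cN(g)-N(g)$ it follows that
\begin{equation}\label{cov}
\E\big[\Psi(y+S)\,I\big]=\la\Sigma a,\nabla\varphi(y)\ra+\int g(w)D_w\varphi(y)\,N(dw).
\end{equation}
Since $\E I^2=\la\Sigma a,a\ra+N(g^2)$, the Cauchy-Schwarz inequality gives, for real $\Psi\in C^1_b$, the well known reverse Poincar\'e inequality
\begin{equation}\label{rev}
\la\Sigma\nabla\varphi(y),\nabla\varphi(y)\ra+\int|D_w\varphi(y)|^2N(dw)\le\|\Psi\|_\infty^2 .
\end{equation}

Let $\chi$ be the characteristic polynomial of $-A$, and let $\cE$ be the space of curves $\gamma:\R\to\R^d$ with $\chi(d/dt)\gamma'=0$. It is a finite dimensional, shift invariant space of analytic curves. It contains the constants and all curves $t\mapsto qe^{-tA}z$, where $q$ is a matrix. Let $\cE_0$ be the subspace of curves tending to $0$ at $+\infty$, and let $\osc_n\gamma$ be the diameter of $\gamma([n,n+1])$ for $n=0,1,\dots$ Part (iv) of the next lemma is a Remez type estimate, as for the good functions of Kleinbock and Margulis \cite{KM}.

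\begin{lemma}\label{curves}
\emph{(i)} $\sup_{[t,t+1]}|\gamma|^2\le C\int_t^{t+1}|\gamma|^2$ for all $\gamma\in\cE$ and $t\in\R$. In particular, $\int_0^\infty|\gamma|^2<\infty$ implies $\gamma\in\cE_0$.

\emph{(ii)} $\osc_0$ is a norm on $\cE_0$. For $\gamma\in\cE_0$ and $t\ge0$ we have $|\gamma(t)|\le Ce^{-ct}\osc_0\gamma$ and $\osc_n\gamma\ge e^{-Cn}\osc_0\gamma$.

\emph{(iii)} If $\gamma\in\cE$ and $\osc_n\gamma\to0$, then $\lim_{t\to\infty}\gamma(t)$ exists.

\emph{(iv)} There is $\varepsilon_*\in(0,1)$ with the following property. If $\gamma\in\cE$, $\osc_n\gamma>2\delta$, and $m$ is the image under $\gamma$ of Lebesgue measure on $[n,n+1]$, then
\begin{equation}\label{spread}
m\big(B(y,\varepsilon_*\delta)\big)\le\tfrac12\,m\big(B(y,\delta)\big)\quad\text{for all }y .
\end{equation}
\end{lemma}

\begin{proof}
(i) is the equivalence of two norms on $\cE$. For (ii), $\osc_0$ is a norm on $\cE_0$ by analyticity. The shifts form a one-parameter group on $\cE_0$ which tends to zero at $+\infty$, hence does so exponentially. The shift by $-1$ is bounded, which gives the lower bound. For (iii), equivalence of norms modulo constants gives $\sup_{[n,n+1]}|\gamma'|\le C\osc_n\gamma$. So $\gamma'\in\cE_0$, and $\gamma'$ is integrable by (ii).

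For (iv) we first find $\varepsilon_*$ such that, for every $\gamma\in\cE$ and every interval $J$ of length at most $1$, the inequality $|\gamma|<\varepsilon_*\sup_J|\gamma|$ holds on at most half of $J$. Suppose that $1/k$ fails for $(\gamma_k,J_k)$, and rescale $J_k$ to $[0,1]$. The rescaled curves solve monic linear equations of order $d+1$ with bounded constant coefficients. Normalize their initial data to have norm one. Along a subsequence the coefficients and the data converge, so the curves converge uniformly to a nonzero analytic curve. This curve vanishes on a set of measure at least $1/2$, which is impossible.

Now let $J$ be a component of $\{t\in[n,n+1]\mid|\gamma(t)-y|<\delta\}$. Since $\osc_n\gamma>2\delta$, it is not the whole interval, so $\sup_J|\gamma-y|=\delta$. Apply the above to $\gamma-y$ and sum over $J$.
\end{proof}

\begin{lemma}\label{log}
Let $L$ be any finite dimensional L\'evy process whose L\'evy measure $M$ has a logarithmic moment, and let $\Xi$ be a continuous matrix function with $\|\Xi(t)\|\le Ce^{-ct}$. Then $\int_0^\infty\!\int(1\wedge|\Xi(t)z|^2)M(dz)\,dt<\infty$, and $\int_0^t\Xi\,dL$ converges a.s.\ as $t\to\infty$.
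\end{lemma}

\begin{proof}
This is classical, cf.\ \cite[Section 17]{Sa}. The first assertion holds because $\int_0^\infty(1\wedge e^{-2ct}x^2)\,dt\le C(1\wedge x^2+\log^+x)$. The drift, the Gaussian part and the compensated small jumps give integrals which converge in $L^2$ and a.s. The $n$-th large jump occurs at a time of order $n$ and has size $e^{o(n)}$ a.s.
\end{proof}

\section{Bounded exit laws}

We begin with $H=\R^d$. The key fact is that the noise converges modulo the periods of any bounded solution.

\begin{proposition}\label{periods}
Let $u$ be a bounded complex solution of \emph{(\ref{eq})} with $u_t\in C_b^1$ for all $t$. Let $P$ be the group of periods of $u_0$, let $W$ be its identity component, let $q$ be the orthogonal projection onto $F:=W^\perp$, and put $\gamma_z(t):=qe^{-tA}z$. Then:

\emph{(i)} $\gamma_z\in\cE_0$ for all $z$ in the range of $R$.

\emph{(ii)} For $M$-a.e.\ $z$ the limit $\ell(z):=\lim_{t\to\infty}\gamma_z(t)$ exists and belongs to $P$. Moreover, $\int\log^+(\osc_0\gamma_z)\,M(dz)<\infty$.

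\emph{(iii)} $P^\circ\subset\Gamma$.
\end{proposition}

\begin{proof}
We may assume $F\ne\{0\}$. Apply (\ref{rev}) to $S_{0,t}$ and to the real and imaginary parts of $u_t$, and let $t\to\infty$.

(i): The real and imaginary parts of the vectors $\nabla u_0(y)$ span $F$, because a vector orthogonal to all of them spans a line of periods. Hence $\sup_t\la R_{0,t}a,a\ra<\infty$ for all $a\in F$. So $\gamma_z$ is square integrable for $z$ in the range of $R$, and Lemma \ref{curves}(i) applies.

(ii): Let $J(w)$ be the norm of $D_wu_0$ in $L^2(e^{-|y|}dy)$. The function $J$ is continuous, vanishes exactly on $P$, and satisfies $J(w)=J(qw)$. Integrating (\ref{rev}) in $y$ gives
\begin{equation}\label{energy}
\int\!\!\int_0^\infty J(\gamma_z(t))^2\,dt\,M(dz)<\infty .
\end{equation}
Since $D_{w-w'}u_0=D_wu_0-(D_{w'}u_0)(\cdot+w-w')$, we also have
\begin{equation}\label{tri}
J(w-w')\le J(w)+e^{|w-w'|/2}J(w').
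\end{equation}
Let $\delta\le1$ be so small that $P\cap F$ has no nonzero element of norm at most $\delta$. Put
\[
\varepsilon:=\min\{J(g)\mid g\in F,\ \varepsilon_*\delta\le|g|\le\delta\}>0,\qquad O:=\{w\in F\mid J(w)<\varepsilon/3\}.
\]
By (\ref{tri}), no two points of $O$ have their distance in $[\varepsilon_*\delta,\delta]$. Let $\{y_j\}$ be a maximal subset of $O$ with mutual distances at least $\varepsilon_*\delta$. These distances then exceed $\delta$. The balls $B(y_j,\varepsilon_*\delta)$ cover $O$. The shells $B(y_j,\delta)\setminus B(y_j,\varepsilon_*\delta)$ do not meet $O$, and each point lies in at most $3^d$ of them.

Suppose $\osc_n\gamma_z>2\delta$, and let $m$ be as in Lemma \ref{curves}(iv). By (\ref{spread}) each of the balls has at most the mass of its shell, so $m(O)\le3^dm(F\setminus O)$. Therefore
\[
\int_n^{n+1}J(\gamma_z(t))^2dt\ge\frac{\varepsilon^2}{9(3^d+1)} .
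\]
With (\ref{energy}) we conclude that, for all small $\delta$,
\begin{equation}\label{count}
\int\#\{n\mid\osc_n\gamma_z>2\delta\}\,M(dz)<\infty .
\end{equation}
Thus $\osc_n\gamma_z\to0$ for $M$-a.e.\ $z$, and $\ell(z)$ exists by Lemma \ref{curves}(iii). By (\ref{energy}), $J(\ell(z))=0$ for $M$-a.e.\ $z$. By Lemma \ref{curves}(ii), applied to $\gamma_z-\ell(z)$, the integrand in (\ref{count}) is at least $c\log^+(\osc_0\gamma_z/2\delta)$. This proves (ii).

(iii): Let $a\in P^\circ$. Then $a\in F$, and by (ii)
\[
\re\lambda(e^{-tA^*}a)=\tfrac12|R^{1/2}e^{-tA^*}a|^2+\int\big(1-\cos\la a,\gamma_z(t)-\ell(z)\ra\big)M(dz).
\]
The first term is integrable in $t$ by the proof of (i). The image of $M$ under the linear map $z\mapsto\gamma_z-\ell(z)$ is a L\'evy measure on $\cE_0$ with a logarithmic moment. So the second term is integrable by Lemma \ref{log}, with $\Xi(t)$ the evaluation at $t$.
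\end{proof}

The set $\Gamma$ is a group, because $\sqrt{\re\lambda}$ is subadditive and even. It is invariant under $e^{tA^*}$, $t\in\R$. Hence
\[
G:=\Gamma^\circ
\]
is invariant under $e^{tA}$, and the flow of any equation $\dot x=Ax+b$ acts on the group $\R^d/G$. In the next theorem a bounded exit law is a bounded family in $L^\infty(\R^d,dx)$ satisfying the defining equation almost everywhere.

\begin{theorem}\label{finite}
Let $H=\R^d$, and let $A$ and $L$ be arbitrary.

\emph{a)} $\Gamma$ is closed. There is $b\in\R^d$ such that, with $(\Phi_t)$ the flow of $\dot x=Ax+b$, the limit $\zeta:=\lim_{t\to\infty}\Phi_{-t}(X_t^0)$ exists a.s.\ in $\R^d/G$.

\emph{b)} The formula
\begin{equation}\label{poisson}
h_t(x)=\E f\big(\Phi_{-t}(x+\zeta)\big)
\end{equation}
defines a bijection $f\mapsto h$ from $L^\infty(\R^d/G)$ onto the set of bounded exit laws.

\emph{c)} $h$ is independent of $t$ if and only if $f$ is invariant under $(\Phi_t)$.
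\end{theorem}

\begin{proof}
a): Let $\{a^k\}$ be a countable dense subset of $\Gamma$. Sum the corresponding exit laws (\ref{char}) with sufficiently small weights $c_k>0$. This gives a solution as in Proposition \ref{periods} with $u_0(y)=\sum_kc_ke^{i\la a^k,y\ra}$. Since $u_0(g)=u_0(0)$ forces $e^{i\la a^k,g\ra}=1$ for all $k$, its group of periods is $G$. Hence $\overline\Gamma=G^\circ\subset\Gamma$, and Proposition \ref{periods} holds with $P=G$. We keep its notation.

Let $Z$ be the linear space of all $z$ for which $\ell(z)$ exists. It carries $M$, and $\ell$ vanishes on the range of $R$. So $L_t=bt+L'_t$ with a L\'evy process $L'$ in $Z$. The process $\ell(L')$ has no Gaussian part, and its jumps lie in the discrete group $G\cap F$. It is therefore compound Poisson up to a drift in $\ell(Z)$. Changing $b$, we remove this drift, so that $\ell(L'_t)\in G$. With $S'_{s,t}:=\int_s^te^{-rA}dL'_r$ we have $\Phi_{-t}(X^x_t)=x+S'_{0,t}$ and
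\begin{equation}\label{modG}
S'_{0,t}=\int_0^t(qe^{-rA}-\ell)\,dL'_r\quad\text{modulo }G .
\end{equation}
The integral converges a.s.\ by Lemma \ref{log}, applied to the image of $L'$ in $\cE_0$.

b): In terms of $v_t:=h_t\circ\Phi_t$ the equation reads $v_s(y)=\E v_t(y+S'_{s,t})$. Put $\zeta_s:=\lim_tS'_{s,t}\in\R^d/G$. It has the law of $e^{-sA}\zeta$, so (\ref{poisson}) reads $v_s(y)=\E f(y+\zeta_s)$. This is clearly a solution. Since $\zeta_s\to0$ a.s., we have $v_s\to f$ in the weak$^*$ sense, so $f\mapsto h$ is injective.

Conversely, let $h$ be a bounded exit law. Mollifying in $y$ turns the associated $u$ into a solution as in Proposition \ref{periods}. Its group of periods satisfies $P=P^{\circ\circ}\supset\Gamma^\circ=G$. Hence $h_0$ is $G$-periodic. The same applies to $(h_{s+t})_{t\ge0}$, so every $v_s$ belongs to $L^\infty(\R^d/G)$. Let $f$ be a weak$^*$ limit of $v_t$ along a sequence $t\to\infty$. For $\psi\in L^1(\R^d/G)$, the functions $\E\psi(\cdot-S'_{s,t})$ converge in $L^1$ to $\E\psi(\cdot-\zeta_s)$. Therefore
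\[
\int\psi\,v_s=\int\E\psi(y-S'_{s,t})\,v_t(y)\,dy\longrightarrow\int\E\psi(y-\zeta_s)f(y)\,dy ,
\]
that is, $v_s=\E f(\cdot+\zeta_s)$.

c): The exit law $(h_{s+t})_{t\ge0}$ corresponds to $f\circ\Phi_{-s}$.
\end{proof}

We return to a general Hilbert space, where exit laws are defined at every point. Consider the following local Dobrushin condition.
\begin{description}
\item[(H3)] There are $\tau,r>0$ with $\sup_{|x|\le r}\|\pi_\tau(x,\cdot)-\pi_\tau(0,\cdot)\|_\var<2$.
\end{description}
It holds if some $\pi_t$ is strong Feller, because a product of two strong Feller kernels is continuous in variation \cite[Chapter 1]{Re}. In $\R^d$ it holds as soon as some $\mu_t$ has a nonzero absolutely continuous part.

\begin{theorem}\label{hilbert}
Assume \emph{(H1)--(H3)}.

\emph{a)} $\Gamma$ is the largest finite dimensional subspace of $H$ with the following three properties: it is invariant under $(U_t^*)$; all eigenvalues of $A^*$ on it have positive real part; the L\'evy measure of the restriction of $\lambda$ to it has a logarithmic moment.

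\emph{b)} Let $q$ be the orthogonal projection onto $\Gamma$, define $A_\Gamma$ by $qU_t=e^{tA_\Gamma}q$, and let $L^\Gamma$ be a L\'evy process in $\Gamma$ with exponent $\lambda|_\Gamma$. Then $\zeta:=\int_0^\infty e^{-tA_\Gamma}dL_t^\Gamma$ has a density on $\Gamma$, and
\[
h_t(x)=\E f\big(e^{-tA_\Gamma}(qx+\zeta)\big)
\]
defines a bijection from $L^\infty(\Gamma)$ onto the set of bounded exit laws. The bounded harmonic functions correspond to those $f$ which are invariant under $(e^{tA_\Gamma})$.

\emph{c)} $\pi$ has the Liouville property if and only if $\Gamma=\{0\}$.
\end{theorem}

\begin{proof}
By (H3) there is $\varepsilon_0\in(0,1)$ such that $\mu_\tau\wedge(\delta_v*\mu_\tau)$ has mass at least $\varepsilon_0$ whenever $v=U_\tau x$ and $|x|\le r$.

\claim{i}{If $h$ is a bounded exit law, then each $h_s$ is continuous, and each element of $H_0:=\{x\mid U_tx\to0\}$ is a period of $h_s$.}
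We use Mineka's decomposition \cite{Mi}, as in \cite{SW}. For $v$ as above there is a measure $m$ of mass $\varepsilon_0$ with $m\le\mu_\tau$ and $\delta_{-v}*m\le\mu_\tau$. Hence $\mu_\tau\ge m*\frac12(\delta_0+\delta_{-v})$.

Suppose $|U_{k\tau}x|\le r$ for $0\le k<n$. Put $w:=U_{n\tau}x$ and $\beta:=\frac12(\delta_0+\delta_{-w})$. The measure $\mu_{n\tau}$ is the convolution of the images of $\mu_\tau$ under $U_{(n-1-k)\tau}$, $0\le k<n$. In the $k$-th factor take $v=U_{(k+1)\tau}x$. Then each factor contains $\beta$ as a convolution factor with probability $\varepsilon_0$. Now $\|\beta^{*j}*(\delta_w-\delta_0)\|_\var\le2\max_i\binom ji2^{-j}\le2(j+1)^{-1/2}$. Thus for all $y$
\[
\|\pi_{n\tau}(y+x,\cdot)-\pi_{n\tau}(y,\cdot)\|_\var\le\varepsilon_n:=2\,\E(K_n+1)^{-1/2},
\]
where $K_n$ is binomial with parameters $n$ and $\varepsilon_0$. So $|h_s(y+x)-h_s(y)|\le\varepsilon_n\sup|h|$, and $\varepsilon_n\to0$. This gives continuity. If $x\in H_0$, the whole orbit of $x/j$ lies in $B(0,r)$ for a large integer $j$. Then $x/j$ is a period, and so is $x$.

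\claim{ii}{The proof of a) and b) reduces to the case $H=\R^d$.}
Choose a compact set $K$ with $\mu_\tau(K)>1-\varepsilon_0/2$. For $v$ as above, $\mu_\tau\wedge(\delta_v*\mu_\tau)$ charges $K\cap(K+v)$, so $v\in K-K$. Hence $U_\tau$ is compact. By the Riesz theory, $H_0$ is the spectral subspace of $U_\tau$ for the open unit disc. It is closed, invariant and of finite codimension.

So $E:=H_0^\perp$ is finite dimensional and invariant under $(U_t^*)$. The orthogonal projection onto $E$ maps $\pi$ to the generalized Mehler semigroup on $E$ given by $U_t^*|_E$ and $\lambda|_E$, which again satisfies (H3). By Claim (i) it identifies the bounded exit laws of the two semigroups. Applied to (\ref{char}), Claim (i) shows that $a_t\in E$, so both have the same $\Gamma$. Finally, any subspace of $H$ with the properties in a) lies in $\Gamma$, by Lemma \ref{log} applied to $a_t=e^{-tA^*}a$.

\claim{iii}{Let $H=\R^d$, and use the notation of the proof of Theorem \ref{finite}. Then $qe^{-tA}\to0$ and $G=W$.}
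Since $W$ is invariant, $qe^{-tA}=qe^{-tA}q$. Hence $qe^{-tA}\ell(z)=\ell(z)$ for $z\in Z$, and the integrand in (\ref{modG}) maps $Z$ into $F_0:=\{y\in F\mid qe^{-tA}y\to0\}$. So $S'_{0,\tau}\in G+F_0$ a.s. By (H3), the laws of $x+S'_{0,\tau}$ and $S'_{0,\tau}$ are not singular for $|x|\le r$. Thus $G+F_0$ contains a ball. It is a countable union of translates of $W+F_0$, so $F_0=F$ and $qe^{-tA}\to0$. For $g\in G$ the path $e^{-tA}g$ stays in $g+W$. Hence $qg=qe^{-tA}g\to0$, that is, $g\in W$.

\medskip
It follows that $\Gamma=G^\circ=F$ and $\ell=0$, and we may take $b=0$. Since $|qz|\le C\osc_0\gamma_z$, Proposition \ref{periods}(ii) gives the logarithmic moment. This proves a).

For a bounded Borel function $f$, formula (\ref{poisson}) defines an exit law at every point, which is continuous by Claim (i). If $f$ is the indicator of a null set, this exit law vanishes a.e., hence everywhere. So $\zeta$ has a density. Now b) follows from Theorem \ref{finite}, because continuous functions which agree a.e.\ are equal.

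For c), let $\Gamma\ne\{0\}$. There is a nonzero linear map $l:\Gamma\to\mathbb C$ with $l(e^{tA_\Gamma}y)=e^{(\alpha+i\beta)t}l(y)$ and $\alpha>0$. Then $f:=l\,|l|^{-1-i\beta/\alpha}$ is invariant, odd and of modulus one a.e. By b) it gives a nonconstant bounded harmonic function. The converse is clear from b).
\end{proof}

By a), $\Gamma\ne\{0\}$ exactly when $A^*$ has a possibly complex eigenvector $a_1+ia_2$, with eigenvalue of positive real part, such that the noise has a logarithmic moment on the span of $a_1$ and $a_2$. This is the criterion stated in the introduction.

\begin{corollary}\label{coupling}
Assume only \emph{(H1)} and \emph{(H2)}. Then $\pi$ has the coupling property if and only if \emph{(H3)} holds and $\Gamma=\{0\}$.
\end{corollary}

\begin{proof}
For any Markov semigroup, the coupling property holds if and only if all bounded exit laws are constant \cite{CG}. In view of Theorem \ref{hilbert} it remains to show that coupling implies (H3). The sets $\{x\mid\|\pi_n(x,\cdot)-\pi_n(0,\cdot)\|_\var\le1/2\}$ are closed by lower semicontinuity, and they cover $H$. By Baire's theorem one of them contains a closed ball, with center $x_0$ and radius $r$. For $|x|\le r$ we get
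$\|\pi_n(x,\cdot)-\pi_n(0,\cdot)\|_\var=\|\pi_n(x_0+x,\cdot)-\pi_n(x_0,\cdot)\|_\var\le1$.
\end{proof}

\section{Extremal exit laws}

In this section $H=\R^d$, and we assume:
\begin{description}
\item[(H4)] $\mu_t$ is absolutely continuous for every $t>0$.
\item[(H5)] $\lambda$ is real, that is, $L$ is symmetric.
\end{description}
Condition (H4) is the strong Feller property. Let $\cC$ be the cone of nonnegative families $u=(u_t)_{t\ge0}$ in $L^1_{\rm loc}(\R^d)$ which solve (\ref{eq}) a.e. By (H4), the right hand side of (\ref{eq}) with $t>s$ defines the unique $[0,\infty]$-valued version of $u$ which solves (\ref{eq}) everywhere. So $\cC$ is the cone of locally integrable nonnegative exit laws. A nonzero $u\in\cC$ is \emph{extremal} if every $v\in\cC$ with $v\le u$ is a multiple of $u$.

We use the theorem of Dynkin \cite{Dy78} on which \cite{RR} also rests: for a Markovian family of transition probabilities on $\R^d$, every probability entrance law is the barycenter of a unique probability measure on the extremal ones.

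\begin{lemma}\label{simplex}
\emph{(i)} Let $u\in\cC$, and let $\omega>0$ be bounded and continuous with $\int\omega u_0<\infty$. Then $u=\int v\,\xi(dv)$ for a unique finite measure $\xi$ on the extremals $v$ with $\int\omega v_0=1$.

\emph{(ii)} Let $u$ be extremal, and let $K\subset\R^d$ be a compact set such that no two of the translates $u(\cdot+g)$, $g\in K$, are proportional. If $\rho$ is a finite signed measure on $K$ with $\int u_t(\cdot+g)\rho(dg)\ge0$ for all $t$, then $\rho\ge0$.
\end{lemma}

\begin{proof}
(i): Put $\omega_t(y):=\E\omega(y-S_{0,t})$. The kernels $\omega_t(y)^{-1}\E[(1_B\omega_s)(y-S_{s,t})]$ are transition probabilities from time $-t$ to time $-s$. We extend them by the identity after time $0$. By (H4), their probability entrance laws are exactly the families $\nu_{-t}=\omega_tv_t\,dy$ with $v\in\cC$ and $\int\omega v_0=1$. Now apply Dynkin's theorem.

(ii): Choose $\omega$ so small that $c(g):=\int\omega\,u_0(\cdot+g)$ is bounded on $K$. The map $g\mapsto u(\cdot+g)/c(g)$ takes values in the normalized extremals. Since $\int u(\cdot+g)\rho(dg)\in\cC$, uniqueness in (i) shows that the image of $c\rho^+$ under this map dominates that of $c\rho^-$. The map generates the Borel $\sigma$-algebra of $K$, since integrals against countably many test functions at integer times separate the points of $K$. So $\rho^+\ge\rho^-$.
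\end{proof}

Let $V:=\{a\mid e^{-tA^*}a\to0\text{ as }t\to\infty\}$ be the unstable subspace of $A^*$, and let $q_V$ be the orthogonal projection onto $V$. The next lemma is the main use of (H4) and (H5).

\begin{lemma}\label{inV}
Let $q$ be the orthogonal projection onto a subspace $F$. Suppose that for some $\theta\in\R^d$, $\delta>0$ and $s\ge0$
\begin{equation}\label{conv}
\sup_t\|qR_{0,t}q\|<\infty\quad\text{and}\quad\int_{\{|qw|\le\delta\}}|qw|^2e^{\la\theta,w\ra}M_{s,\infty}(dw)<\infty .
\end{equation}
Then $F\subset V$.
\end{lemma}

\begin{proof}
By (H5) we may replace $e^{\la\theta,w\ra}$ by $\cosh\la\theta,w\ra\ge1$. Also, $M_{0,s}$ is a L\'evy measure. So we may assume $\theta=0$ and $s=0$. Put $\gamma_z(t):=qe^{-tA}z$. Then
\[
I(z):=\int_0^\infty|\gamma_z|^21_{\{|\gamma_z|\le\delta\}}\,dt
\]
is $M$-integrable. The space $Z:=\{z\mid\gamma_z\in\cE_0\}$ is invariant under $A$. It contains the range of $R$ by Lemma \ref{curves}(i).

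Let $z\notin Z$ be so small that $|\gamma_z|<\delta$ on $[0,1]$. If $|\gamma_z|$ never reaches $\delta$, then $I(z)=\infty$ by Lemma \ref{curves}(i). Otherwise the same lemma, applied to the unit interval before the first such time, gives $I(z)\ge c\delta^2$. Hence $M(\R^d\setminus Z)<\infty$. With positive probability, $L$ has no jump outside $Z$ before time $1$, and then $X_1^0\in Z$. By (H4), $Z=\R^d$. So $qe^{-tA}\to0$, and taking adjoints gives $F\subset V$.
\end{proof}

We now define the candidates for the extremals. Put
\[
\kappa_t(\theta):=\log\E e^{\la\theta,S_{0,t}\ra},\qquad\Theta:=\{\theta\in\R^d\mid\kappa_t(\theta)<\infty\text{ for all }t\}.
\]
By \cite[Theorem 25.17]{Sa}, $\kappa_t(\theta)<\infty$ if and only if $\int_{\{|w|>1\}}e^{\la\theta,w\ra}M_{0,t}(dw)<\infty$. For $\theta\in\Theta$ let $\PP^\theta$ be the Esscher transform, with density $e^{\la\theta,S_{0,t}\ra-\kappa_t(\theta)}$ up to time $t$. Under $\PP^\theta$ the process $S$ has independent increments, with Gaussian covariances $R_{s,t}$ and L\'evy measures $e^{\la\theta,w\ra}M_{s,t}(dw)$. Define the linear space
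\[
\Gamma_\theta:=\Big\{a\ \Big|\ \sup_t\la R_{0,t}a,a\ra+\int\big(1\wedge\la a,w\ra^2\big)e^{\la\theta,w\ra}M_{0,\infty}(dw)<\infty\Big\},
\]
and let $q_\theta$ be the orthogonal projection onto it. By Lemma \ref{inV}, $\Gamma_\theta\subset V$.

Under $\PP^\theta$ the process $q_\theta S$ has finitely many jumps larger than one, and the rest has bounded variance. So we can fix vectors $c_t\in\Gamma_\theta$ such that $\zeta_s^\theta:=\lim_{t\to\infty}(q_\theta S_{s,t}-c_t)$ exists $\PP^\theta$-a.s. By (H4), $\zeta^\theta_s$ has a density $p_s^\theta$ on $\Gamma_\theta$, equal to $1$ if $\Gamma_\theta=\{0\}$. Since $\zeta_s^\theta=q_\theta S_{s,t}+\zeta_t^\theta$, the functions
\begin{equation}\label{ext}
u_t^{\theta,\eta}(y):=e^{\la\theta,y\ra-\kappa_t(\theta)}\,p_t^\theta(\eta-q_\theta y),\qquad\theta\in\Theta,\ \eta\in\Gamma_\theta,
\end{equation}
define elements of $\cC$. Our last hypothesis is the following.
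\begin{description}
\item[(H6)] One of these two conditions holds.\\
(a) $q_VL$ has bounded jumps.\\
(b) $\int\log^+|q_Vz|\,M(dz)<\infty$, and $\log\mu_1(B(y,r))=o(|y|)$ as $|y|\to\infty$ for some $r$.
\end{description}
If $A$ has no eigenvalue with positive real part, then $V=\{0\}$ and (a) holds for every noise. In case (a), $\la v,w\ra$ is $M_{0,\infty}$-essentially bounded for each $v\in V$. In case (b), $\Theta=\{0\}$. So in both cases, using Lemma \ref{log} for the first equality,
\begin{equation}\label{modV}
\Gamma_0=V,\qquad\text{and}\qquad\Gamma_\theta=\Gamma_{\theta'}\ \text{ whenever }\theta,\theta'\in\Theta,\ \theta-\theta'\in V .
\end{equation}

\begin{theorem}\label{martin}
Assume \emph{(H4)--(H6)}. The extremal elements of $\cC$ are exactly the positive multiples of the functions $u^{\theta,\eta}$ in \emph{(\ref{ext})} with
\[
\theta\in\Theta,\qquad\theta\perp\Gamma_\theta,\qquad\eta\in\Gamma_\theta .
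\]
Different pairs $(\theta,\eta)$ give functions which are not proportional, and every element of $\cC$ is a unique mixture of them.
\end{theorem}

\begin{proof}
Let $u$ be extremal. Let $P$ be the closed group of all $g$ for which $u(\cdot+g)$ is a multiple of $u$. Let $W$ be its identity component, and let $q$ be the orthogonal projection onto $F:=W^\perp$. The multiplier is a continuous homomorphism, so there is $\theta\in W$ with
\begin{equation}\label{quasi}
u_t(y+w)=e^{\la\theta,w\ra}u_t(y+qw),\qquad w\in\R^d .
\end{equation}
Fix $\delta>0$ such that $P\cap F$ has no nonzero element of norm at most $2\delta$. Then Lemma \ref{simplex}(ii) applies to $K:=\{g\in F\mid|g|\le\delta\}$.

\claim{i}{For some $n\in\mathbb N$, condition \emph{(\ref{conv})} holds with $1/n$ and $n$ in place of $\delta$ and $s$. In particular, $F\subset V$.}
Suppose not. We shall find a unit vector $e\in F$ with
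\begin{equation}\label{convex}
u_s(\cdot+\delta e)+u_s(\cdot-\delta e)-2u_s\ge0\quad\text{for all }s,
\end{equation}
which contradicts Lemma \ref{simplex}(ii). It suffices to prove (\ref{convex}) for $v_t:=u_t*\psi$, where $0\le\psi\in C_c^\infty$, with $e$ independent of $\psi$. The family $v$ is smooth in $y$ and satisfies (\ref{eq}) and (\ref{quasi}). By (\ref{eq}), a linear inequality between translates of $v_n$ over a bounded set also holds for $v_s$, $s\le n$.

Assume first that $qR_{0,t}q$ is unbounded; this case is essentially the convexity argument of \cite{PZ06}. Choose $t_n>n$ such that the largest eigenvalue $\beta_n$ of $qR_{n,t_n}q$ is at least $n$. Let $e_n\in F$ be a corresponding unit eigenvector. Apply (\ref{CM}) to $S_{n,t_n}$ with $a=\pm\delta e_n/\beta_n$. The Cauchy-Schwarz inequality and (\ref{quasi}) give
\[
v_n(y)^2\le e^{\delta^2/\beta_n}\,v_n(y+\delta e_n)\,v_n(y-\delta e_n).
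\]
Hence $2v_s\le e^{\delta^2/(2\beta_n)}\big(v_s(\cdot+\delta e_n)+v_s(\cdot-\delta e_n)\big)$ for $s\le n$. So (\ref{convex}) holds for any limit point $e$ of $(e_n)$.

In the remaining case the integral in (\ref{conv}) is infinite for every $n$. Then we can choose $t_n>n$ and a compact set $C_n\subset\{0<|qw|\le1/n\}$ with the following property: for
\[
N_n(dw):=1_{C_n}(w)e^{\la\theta,w\ra}M_{n,t_n}(dw),
\]
the largest eigenvalue $\beta_n$ of $\int qw\otimes qw\,N_n(dw)$ is at least $n$. Let $e_n\in F$ be a corresponding unit eigenvector, and put $g(w):=\beta_n^{-1}\la e_n,w\ra1_{C_n}(w)$. We expand the inequality
\[
\E\Big[v_{t_n}(y+S_{n,t_n})\big(\cN(g)-N_n(g)\big)^2\Big]\ge0
\]
by means of (\ref{M1}), (\ref{M2}) and (\ref{quasi}). The result, for $s=n$ and hence for all $s\le n$, is
\begin{equation}\label{second}
\int g(w)^2v_s(y+qw)N_n(dw)+\iint g(w)g(w')D_{qw}D_{qw'}v_s(y)\,N_n(dw)N_n(dw')\ge0 .
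\end{equation}
Here $\int g^2dN_n=1/\beta_n$, $\int g(w)\,qw\,N_n(dw)=e_n$ and $\int|g(w)||qw|N_n(dw)\le d$. For fixed $s$ and $y$, Taylor's formula gives
\[
D_{qw}D_{qw'}v_s(y)=\la\nabla^2v_s(y)qw,qw'\ra+O(|qw||qw'|/n),\qquad w,w'\in C_n .
\]
So (\ref{second}) says that $\la\nabla^2v_s(y)e_n,e_n\ra\ge-O(1/n)$. For any limit point $e$ of $(e_n)$, all $v_s$ are therefore convex in the direction $e$, and (\ref{convex}) follows.

\claim{ii}{$\theta\in\Theta$ and $F\subset\Gamma_\theta$.}
In case (a), $F\subset V$ gives $|qw|\le Ce^{-cs}$ for $M_{s,\infty}$-a.e.\ $w$. Fix $t$. Let $\tilde S$ be $S_{0,t}$ with its jumps larger than one removed, and put $\tilde u:=\E u_t(\cdot+\tilde S)$. This function is not a.e.\ zero, and it satisfies (\ref{quasi}). The event that there is exactly one large jump gives
\[
u_0(y)\ge c\int_{\{|w|>1\}}e^{\la\theta,w\ra}\tilde u(y+qw)\,M_{0,t}(dw).
\]
Integrate over a large ball. Since $qw$ is bounded, $\int_{\{|w|>1\}}e^{\la\theta,w\ra}M_{0,t}(dw)<\infty$. So $\theta\in\Theta$. By Claim (i), $\int|qw|^2e^{\la\theta,w\ra}M_{s,\infty}(dw)$ is finite for large $s$. As $\theta\in\Theta$, it is finite for $s=0$ too. Hence $F\subset\Gamma_\theta$.

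In case (b), since $S_{0,1}=e^{-A}X^0_1$, there is $r$ with $\log\PP(S_{0,1}\in B(g,r))=o(|g|)$. For $g\in W$ and $\varrho>0$, (\ref{eq}) and (\ref{quasi}) give
\[
\int_{B(0,\varrho+r)}u_0\ \ge\ \PP\big(S_{0,1}\in B(g,r)\big)\,e^{\la\theta,g\ra}\int_{B(0,\varrho)}u_1 .
\]
Take $\varrho$ large and $g=j\theta$ with $j\to\infty$. This forces $\theta=0$, and then $F\subset V=\Gamma_0$.

\medskip
Put $d_t:=\E^\theta qS_{0,t}$ in case (a) and $d_t:=0$ in case (b). Let $T_{s,t}:=qS_{s,t}-d_t+d_s$. By (\ref{quasi}) there are nonnegative $k_t\in L^1_{\rm loc}(F)$ with
\[
u_t(y)=e^{\la\theta,y\ra-\kappa_t(\theta)}k_t(qy-d_t),\qquad k_s=\E^\theta k_t(\cdot+T_{s,t}).
\]
If $F=\{0\}$, then $k$ is a positive constant and the next claim is trivial.

\claim{iii}{$T_{0,t}$ converges $\PP^\theta$-a.s., and $\inf_t\int_{B(0,\varrho)}k_t>0$ for some $\varrho$.}
We split $T=T'+T''$. In case (a) put $T'':=0$. In case (b) let $\gamma_z(t):=qe^{-tA}z$. Call a jump $z$ of $L$ at a time $t\in[n,n+1)$ \emph{long} if $\osc_n\gamma_z>2\delta$. Let $T''$ be the sum of the contributions $\gamma_z(t)$ of the long jumps. Let $\Lambda_t$ be the expected number of long jumps after time $t$, with $\Lambda_t:=0$ in case (a). It is finite, by the logarithmic moment and the bound $\osc_n\gamma_z\le Ce^{-cn}|q_Vz|$. The other jumps contribute at most $C\delta$ each, by Lemma \ref{curves}(ii).

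In both cases $T'$ and $T''$ are independent. The process $T'$ is centered and has uniformly bounded jumps, and it has bounded variance because $F\subset\Gamma_\theta$. This proves the convergence.

Keeping only the event that there is no long jump, we get $e^{\Lambda_s}k_s\ge e^{\Lambda_t}\E^\theta k_t(\cdot+T'_{s,t})$. So the right hand side decreases in $t$ to a limit $k'_s$, and
\[
k'_s\le e^{\Lambda_0}k_s,\qquad k'_s=\E^\theta k'_t(\cdot+T'_{s,t}).
\]
We show that $k'_0\ne0$. In case (a), $k'=k$. In case (b), suppose $k_0'=0$, so that $k'=0$. For integers $s<t$, the part of $\E k_t(\cdot+T_{s,t})$ coming from the event that there is at least one long jump has the form $\int\tilde k(\cdot+w)N(dw)$. Here $\tilde k\ge0$, and $N$ is the L\'evy measure of $T''_{s,t}$. Since $k'_s=0$, this part tends to $k_s$ in $L^1_{\rm loc}$ as $t\to\infty$. The measure $N$ is a mixture of measures $m$ as in Lemma \ref{curves}(iv), so it satisfies (\ref{spread}). By Fubini's theorem and passage to the limit,
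\[
\int_{F\cap B(0,\varepsilon_*\delta)}k_s(\cdot+g)\,dg\le\frac12\int_{F\cap B(0,\delta)}k_s(\cdot+g)\,dg .
\]
This holds for all integers $s$, hence for all $s$. As $u_s=k_s\circ q$, it contradicts Lemma \ref{simplex}(ii).

Choose $0\le\psi\in C_c^\infty(F)$ with $\int\psi k'_0>0$. Write $T':=T'_{0,t}$, with Gaussian covariance $\Sigma$ and L\'evy measure $N'$. Formula (\ref{cov}) extends by $L^2$ approximation to linear $g$, and gives
\[
\E^\theta[T'\psi(y-T')]=-\Sigma\,\E^\theta\nabla\psi(y-T')+\int w\,\E^\theta D_{-w}\psi(y-T')\,N'(dw).
\]
The jumps and the variance of $T'$ are bounded uniformly in $t$. Writing $y=(y-T')+T'$, we thus find a compact set $K'$ and a constant $C$, both independent of $t$, with
\[
|y|\,\E^\theta\psi(y-T')\le C\,\PP^\theta(y-T'\in K').
\]
Consequently
\[
\int\psi k'_0=\int\E^\theta\psi(y-T')k'_t(y)\,dy\le\|\psi\|_\infty\int_{B(0,\varrho)}k'_t+\frac C\varrho\int_{K'}k'_0 .
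\]
For large $\varrho$ this proves the claim, because $k'_t\le e^{\Lambda_0}k_t$.

\claim{iv}{$F=\Gamma_\theta$, so that $\theta\perp\Gamma_\theta$, and $u$ is a multiple of some $u^{\theta,\eta}$.}
The laws of $T_{0,t}$ are tight and $k_0=\E^\theta k_t(\cdot+T_{0,t})$. So the measures $k_t\,dy$ are bounded on compact sets, uniformly in $t$. By Claim (iii) they have a nonzero vague limit $m$ along some sequence $t\to\infty$. Let $p_s$ be the density of $T_{s,\infty}:=\lim_tT_{s,t}$. For $0\le\psi\in C_c(F)$, the functions $\E^\theta\psi(\cdot-T_{s,t})$ converge uniformly as $t\to\infty$. It follows that
\[
k_s(y)\ge\int p_s(\eta-y)\,m(d\eta)\quad\text{a.e.}
\]
Restrict this integral to a bounded Borel set $B$. The result solves the same equation as $k$, so by extremality it is a multiple of $k$. Since $T_{s,\infty}\to0$, it converges weakly to $m|_B$ as $s\to\infty$. Thus all nonzero restrictions of $m$ are proportional, and $m$ is a point mass. Hence $k_s=c\,p_s(\eta_0-\cdot)$ for some $\eta_0\in F$.

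Now $T_{s,\infty}-d_s$ differs from $q\zeta_s^\theta$ by a deterministic vector independent of $s$, and $\Gamma_\theta=F\oplus(\Gamma_\theta\cap W)$. Therefore, for some $\eta\in F$,
\[
u=c\int_{\Gamma_\theta\cap W}u^{\theta,\eta+x}\,dx .
\]
Suppose $\Gamma_\theta\cap W\ne\{0\}$. Restricting the integral to a ball gives a nonzero $v\in\cC$ with $v\le u$. The function $e^{-\la\theta,\cdot\ra}v_0$ is integrable over $\Gamma_\theta$, whereas $e^{-\la\theta,\cdot\ra}u_0$ is not. This contradicts extremality.

\claim{v}{Every $u^{\theta,\eta}$ with $\theta\perp\Gamma_\theta$ is extremal, and it determines $(\theta,\eta)$ even up to a factor.}
Write $u^{\theta,\eta}=\int v\,\xi(dv)$ as in Lemma \ref{simplex}(i). By Claim (iv), each $v$ is a multiple of some $u^{\theta(v),\eta(v)}$ with $\theta(v)\perp\Gamma_{\theta(v)}$. Let $g$ be orthogonal to $\Gamma_\theta$ and to $\xi$-almost all $\Gamma_{\theta(v)}$. Translation by $g$ gives
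\[
\int e^{\la\theta,g\ra}v\,\xi(dv)=\int e^{\la\theta(v),g\ra}v\,\xi(dv).
\]
By uniqueness, $\la\theta(v),g\ra=\la\theta,g\ra$ for $\xi$-a.e.\ $v$. Let $g$ run through a basis of $V^\perp$. This gives $\theta(v)-\theta\in V$, so $\Gamma_{\theta(v)}=\Gamma_\theta$ by (\ref{modV}). Then let $g$ run through a basis of $\Gamma_\theta^\perp$. This gives $\theta(v)=\theta$ for $\xi$-a.e.\ $v$. So some $u^{\theta,\eta'}$ is extremal, and hence so is its translate $u^{\theta,\eta}$.

The same two steps show that proportional functions have the same $\theta$. They then have the same $\eta$, since distinct translates of a probability density are not proportional.

\medskip
The assertion on mixtures is Lemma \ref{simplex}(i).
\end{proof}

\section{Applications: the one-sided Liouville theorem and entrance laws of infinite mass}

\begin{theorem}\label{liouville}
Let $H=\R^d$. Assume \emph{(H4)} and \emph{(H5)}, and suppose that $A$ has no eigenvalue with positive real part.

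\emph{a)} Every locally integrable nonnegative exit law has the form
\[
h_t(x)=\int_\Theta\exp\big(\la\theta,e^{-tA}x\ra-\kappa_t(\theta)\big)\,\xi(d\theta)
\]
for a unique measure $\xi$ on $\Theta$.

\emph{b)} Every harmonic function $h:\R^d\to[0,\infty)$ is constant.
\end{theorem}

\begin{proof}
a): Here $V=\{0\}$, so (H6) holds and all $\Gamma_\theta$ are trivial. Theorem \ref{martin} gives the formula for a.e.\ $x$. Both sides are exit laws, so by (H4) it holds for every $x$.

b): The measure $\mu_2$ is a convolution of two absolutely continuous laws. Hence it dominates a multiple of Lebesgue measure on some ball. Since $\pi_2h(x)<\infty$ for every $x$, the function $h$ is locally integrable. By a),
\[
\infty>h(0)=\xi(\Theta)=\int_\Theta e^{-\kappa_1(\theta)}\xi(d\theta).
\]
For $\theta\ne0$, (H4) and (H5) give $\kappa_1(\theta)=\log\E\cosh\la\theta,S_{0,1}\ra>0$. So $\xi$ is concentrated at $0$.
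\end{proof}

If $M$ has a logarithmic moment, the condition on the eigenvalues is also necessary for b), by Theorem \ref{hilbert}.

Now assume (H4) and (H5), and let $(\nu_t)_{t\le0}$ be locally finite measures. Let $m_t$ be the image of $\nu_{-t}$ under $e^{tA}$. Then $\nu$ is an entrance law if and only if, for $0\le s\le t$, the measure $m_s$ is the convolution of $m_t$ with the law of $\int_s^te^{rA}dL_r$. This says that $m_t=u_t\,dy$, where $u$ belongs to the cone $\cC$ of the pair $(-A,L)$. That pair again satisfies (H4) and (H5). Theorem \ref{martin} therefore gives the following.

\begin{corollary}\label{entrance}
Assume \emph{(H4)} and \emph{(H5)}, and let the pair $(-A,L)$ satisfy \emph{(H6)}. Then every locally finite entrance law $(\nu_t)_{t\le0}$ of $\pi$ is a unique mixture of the entrance laws which correspond to the extremals \emph{(\ref{ext})} of $(-A,L)$. If all eigenvalues of $A$ have negative real part, this means that
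\[
\nu_t=\int_{\R^d}\delta_{e^{tA}\eta}*\mu_\infty\ \xi(d\eta),\qquad\mu_\infty:=\lim_{t\to\infty}\mu_t,
\]
for a unique, possibly infinite, measure $\xi$.
\end{corollary}

Indeed, in the last case (\ref{modV}) gives $\Gamma_\theta=\R^d$ for $(-A,L)$, so only $\theta=0$ occurs. In that situation the extremals found in \cite{RR} remain the only ones when infinite mass is allowed.

\section{Examples}

\subsection{Stable noise in $\R^d$}

Let $\alpha\in(0,2)$ and $\lambda(a)=\int|\la a,x\ra|^\alpha\vartheta(dx)$. Here $\vartheta$ is a finite measure on the unit sphere which is not carried by a proper $A$-invariant subspace. Each $\mu_t$, $t>0$, is a nondegenerate symmetric stable law, so (H4) and (H5) hold. Also $M$ has a logarithmic moment.

Let us check the lower bound in (H6)(b). The law $\mu_1$ is that of the symmetric sum of the points $r\omega$, where $(r,\omega)$ runs through a Poisson process of intensity $|r|^{-1-\alpha}dr\,\sigma(d\omega)$. The measure $\sigma$ lives on the unit sphere, and its support spans $\R^d$. Choose small disjoint caps around $d$ linearly independent points of this support. With positive probability there is exactly one point $(r_j,\omega_j)$ with $|r_j|>1$ in each cap, and the sum of all other points has norm at most $C$. Write $y=\sum y_j\omega_j$, so that $|y_j|\le C|y|$. The conditional probability that $|r_j-y_j|\le3$ for all $j$ is at least $c(1+|y|)^{-d(1+\alpha)}$. This proves (H6)(b).

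Hence $\Theta=\{0\}$ and $\Gamma=V$. Let $p$ be the density of the stable variable $\zeta$ of Theorem \ref{hilbert}. For every matrix $A$, each locally integrable nonnegative exit law is
\[
h_t(x)=e^{t\operatorname{tr}A_\Gamma}\int_Vp(e^{tA_\Gamma}\eta-q_Vx)\,\xi(d\eta)
\]
with a unique measure $\xi$. By uniqueness, $h$ is independent of $t$ if and only if $\xi(e^{tA_\Gamma}B)=e^{t\operatorname{tr}A_\Gamma}\xi(B)$ for all $t$ and $B$.

If $V=\{0\}$, all such exit laws are constant. This applies to the fractional Kolmogorov operator $v\cdot\nabla_x-(-\Delta_v)^{\alpha/2}$. Its nonnegative ancient solutions, in the semigroup sense, are thus constant, although the Harnack inequality fails for it \cite{KW}.

\subsection{The heat equation with cylindrical stable noise}

Let $H=L^2(0,1)$ and $A=\Delta+\beta$ with Dirichlet boundary conditions and $\beta\in\R$. Write $\Delta e_k=-\omega_ke_k$ with $\omega_1<\omega_2<\dots$ Let $\lambda(a)=|a|^\alpha$ with $\alpha\in(0,2)$; compare \cite[Section 5.2]{RR}.

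Let $T$ be a subordinator with $\E e^{-sT_t}=e^{-ts^{\alpha/2}}$, and put $Q_t:=2\int_0^tU_{2r}\,dT_r$. Since $\operatorname{tr}U_{2r}=O(r^{-1/2})$ as $r\to0$, the operator $Q_t$ is a.s.\ of trace class. So (H2) holds, with $\mu_t$ the mixture of the centered Gaussian measures with covariances $Q_t$. Moreover $Q_1\ge cT_1U_2$. The Cameron-Martin formula gives
\[
\|\pi_1(x,\cdot)-\pi_1(0,\cdot)\|_\var\le\E\big[2\wedge C|x|T_1^{-1/2}\big],
\]
so (H3) holds. By Theorem \ref{hilbert}, $\Gamma=\operatorname{span}\{e_k\mid\omega_k<\beta\}$. The Liouville property and the coupling property both hold if and only if $\beta\le\omega_1$.

\subsection{An expanding drift with the Liouville property}

Let $H=\R^d$ and $A=I$. Let the coordinates of $L$ be independent compound Poisson processes with absolutely continuous jumps, so that (H3) holds. Then $\Gamma$ is spanned by those coordinate vectors whose jumps have a logarithmic moment. If there are none, the process has the coupling property, although all eigenvalues of $A$ are positive. So for general noise the Liouville property cannot be read off from the spectrum of $A$.

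\subsection{Neither (H4) nor (H5) can be dropped}

In both examples $x=(x_1,x')\in\R\times\R^3$ and $Ax=(-x_1,0)$. The noise is centered and has all moments. Condition (H3) holds, so all bounded harmonic functions are constant. Nevertheless the conclusion of Theorem \ref{liouville} b) fails.

\medskip
\emph{Symmetric noise without densities.} Let $L$ be compound Poisson with rate $1/2$ and standard Gaussian jumps. Let $\tau_1<\tau_2<\dots$ be the jump times and $\tau_0:=0$. Put $g(x):=|x_1|^{-1/2}e^{-|x'|^2}$ for $x_1\ne0$, and $g(x):=0$ otherwise. Since $g(e^{tA}x)=e^{t/2}g(x)$,
\[
\E[g(X^x_t);\tau_n\le t<\tau_{n+1}]=\E[g(X^x_{\tau_n});\tau_n\le t].
\]
Hence $h(x):=\sum_{n\ge0}\E g(X_{\tau_n}^x)$ satisfies
\[
\pi_th(x)=\E g(X_t^x)+\E\sum_{\tau_n>t}g(X^x_{\tau_n})=h(x).
\]
For $n\ge1$ the first coordinate of $X^x_{\tau_n}$ contains an independent standard Gaussian summand. The other three are independent of it and Gaussian with variance $n$. So $\E g(X^x_{\tau_n})\le Cn^{-3/2}$, and $h-g$ is bounded. Thus $h$ is finite, nonnegative, harmonic and not constant.

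\medskip
\emph{Densities without symmetry.} Let $T$ be a Gamma subordinator, $\E e^{-sT_t}=(1+s)^{-t}$. Let $B$ and $B'$ be Brownian motions in $\R$ and $\R^3$, all three processes being independent. Put
\[
L_t:=\big(B_{2t}+t-T_t,\ B'_{2T_t}\big).
\]
Given $T$, the variable $X_t^0$ is a nondegenerate Gaussian, so (H4) holds. For $s\ge0$ and $a\in\R^3$,
\[
\log\E\exp\big(sL_{1,1}+i\la a,L_1'\ra\big)=s^2+s-\log(1+s+|a|^2),
\]
where $L_1=(L_{1,1},L_1')$. For $t\in\R$ define
\[
\beta(t):=\int_{-\infty}^t\big(e^{2r}+e^r-\log(1+e^r)\big)dr,\qquad
\varphi_t(a):=\exp\Big(-\int_t^\infty\log\Big(1+\frac{|a|^2}{1+e^r}\Big)dr\Big).
\]
As in (\ref{char}), the functions $\exp(e^tx_1+i\la a,x'\ra-\beta(t))\varphi_t(a)$ form an exit law indexed by $t\in\R$. So do
\[
h_t(x):=e^{e^tx_1-\beta(t)}\int_{\R^3}e^{i\la a,x'\ra-|a|^2}\varphi_t(a)\,da .
\]
Since $\varphi_t$ is a characteristic function, $h_t>0$. For $t\le0$ we have $\varphi_t(a)\le(1+|a|^2/2)^t$, so $h_t(x)=O(|t|^{-3/2})$ as $t\to-\infty$. For $t\ge0$ we have $h_t(x)\le C\exp(e^tx_1-e^{2t}/2)$. Both bounds are locally uniform in $x$. Therefore $h:=\int_\R h_t\,dt$ is continuous and positive, and $\pi_sh=\int_\R h_{t-s}\,dt=h$. This harmonic function is strictly increasing in $x_1$.

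\end{document}
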